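\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sstress}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Proj}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dxt}{\,\mathrm dx\,\mathrm dt}
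\newcommand{\pbn}{p_{\rm BN}}
\newcommand{\obn}{\omega_{\rm BN}}
\newcommand{\Hbn}{H_{\rm BN}}
\newcommand{\Rbn}{\mathscr R_{\rm BN}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{A short derivation of the one-velocity Baer--Nunziato system
from weak solutions of a compressible two-fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burtea and Zatorska have shown that finite-energy solutions of a compressible
two-fluid system, issued from finer and finer partitions of the domain between
the fluids, converge to a weak solution of the viscous one-velocity
Baer--Nunziato system. We give a simpler proof, for the same data and for all
$\gamma^\pm\geq9/5$ in three dimensions. Let $\alpha$, $R$ and $a$ be the weak
limits of the indicator of one phase, of its partial density, and of the square
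root of that density. Then $\alpha R-a^2$ is nonnegative and vanishes initially,
and H\"older's inequality makes it a subsolution of the continuity equation.
It is therefore zero, which means that the density does not oscillate within
the phase. The mixture pressure, the relaxation law and the energy inequality
follow directly.
\end{abstract}

\section{Introduction}

Suppose that two compressible fluids are interleaved on an ever finer scale,
and that the density of each is initially free of oscillations. Can the flow
create oscillations inside one of the phases? If it could, the volume fraction
and the partial masses would not determine the averaged pressure, and the
macroscopic equations would not close. Burtea and Zatorska \cite{BZ} proved
that this does not happen for finite-energy weak solutions in three dimensions.
They deduced that the limit solves a viscous one-velocity system of
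Baer--Nunziato type \cite{BN}.

Our aim is a simpler proof of their theorem, with the same hypotheses and all
of its conclusions. The new ingredient is a differential inequality for a
$2\times2$ determinant of moments, which replaces the entropy argument at the
centre of \cite{BZ}.

\subsection{The mesoscopic model and oscillatory data}

Throughout, $\Omega\subset\R^3$ is a bounded domain of class $C^{2+\sigma}$,
$\sigma>0$, the time $T>0$ is arbitrary, and $Q_T=(0,T)\times\Omega$. The
partial densities $r,q\geq0$ and the velocity $u$ obey
\begin{equation}\label{eq:meso}
 \left\{\begin{aligned}
 \partial_tr+\diver(ru)=0,\qquad \partial_tq+\diver(qu)&=0,\\
 \partial_t((r+q)u)+\diver((r+q)u\otimes u)
   +\nabla\bigl(p_+(r)+p_-(q)\bigr)&=\diver\Sstress(Du),
 \end{aligned}\right.
\end{equation}
with $u=0$ on $\partial\Omega$. Here $Du$ is the symmetric gradient and
\[
 \Sstress(Du)=2\mu Du+\lambda(\diver u)\mathbb I,\quad
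 \mu>0,\quad\lambda+\tfrac23\mu\geq0,\qquad
 p_\pm(z)=z^{\gamma^\pm},\quad\gamma^\pm\geq\tfrac95 .
\]
We abbreviate $\kappa=2\mu+\lambda>0$ and $H_\pm=p_\pm/(\gamma^\pm-1)$.

Fix $\varrho_\pm^0\in L^{\gamma^\pm}(\Omega)$, positive almost everywhere, and
$u^0\in H^1_0(\Omega;\R^3)$. Let $\chi_k:\Omega\to\{0,1\}$ satisfy
$\chi_k\weakstar\alpha^0$ in $L^\infty(\Omega)$, so that $0\leq\alpha^0\leq1$.
The oscillatory data are
\begin{equation}\label{eq:data}
 r_k^0=\chi_k\varrho_+^0,\qquad q_k^0=(1-\chi_k)\varrho_-^0,\qquad
 m_k^0=(r_k^0+q_k^0)u^0 .
\end{equation}
The corresponding solutions $(r_k,q_k,u_k)$ stay segregated. A transported
label $s_k\in\{0,1\}$, equal to $\chi_k$ initially, indicates which fluid is
present.

\subsection{The macroscopic system and the main result}

Theorem~\ref{thm:main} states that a weak limit $(\alpha,R,Q,U)$ of
$(s_k,r_k,q_k,u_k)$ solves
\begin{equation}\label{eq:macro}
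 \left\{\begin{aligned}
 \partial_tR+\diver(RU)=0,\qquad\partial_tQ+\diver(QU)&=0,\\
 \partial_t\alpha+\diver(\alpha U)&=\alpha\diver U+\obn,\\
 \partial_t((R+Q)U)+\diver((R+Q)U\otimes U)+\nabla\pbn&=\diver\Sstress(DU),
 \end{aligned}\right.
\end{equation}
with $U=0$ on $\partial\Omega$ and with initial data $\alpha^0$ and
\begin{equation}\label{eq:macrodata}
 R^0=\alpha^0\varrho_+^0,\qquad Q^0=(1-\alpha^0)\varrho_-^0,\qquad
 m^0=(R^0+Q^0)u^0 .
\end{equation}
The phase densities are $\varrho_+=R/\alpha$ and $\varrho_-=Q/(1-\alpha)$,
each taken to be zero where its denominator vanishes. They determine the
pressure, the relaxation source, the internal energy and the relaxation
dissipation:
\begin{equation}\label{eq:closure}
 \begin{aligned}
 \pbn&=\alpha p_+(\varrho_+)+(1-\alpha)p_-(\varrho_-),&
 \obn&=\frac{\alpha(1-\alpha)}{\kappa}[p_+(\varrho_+)-p_-(\varrho_-)],\\
 \Hbn&=\alpha H_+(\varrho_+)+(1-\alpha)H_-(\varrho_-),&
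 \Rbn&=\frac{\alpha(1-\alpha)}{\kappa}[p_+(\varrho_+)-p_-(\varrho_-)]^2 .
 \end{aligned}
\end{equation}

\subsection{General background and outline of the proof}

Persistent density oscillations in viscous flow were analysed by Serre
\cite{Serre} in one dimension. In several dimensions, Hillairet
\cite{Hillairet} derived an equation for the Young measure of the density and
related its atomic solutions to multifluid systems; see \cite{PS,Tzavaras} for
kinetic formulations. Bresch--Huang \cite{BHuang} and Bresch--Hillairet
\cite{BHill} proved that the atomic structure propagates for solutions with
bounded density and $\diver u\in L^1(0,T;L^\infty)$. A phase label that
distinguishes two pressure laws is used in \cite{BBL}, and measure-valued
solutions of \eqref{eq:macro} are constructed in \cite{CPZ}.

The only derivation of \eqref{eq:macro} from finite-energy solutions in three
dimensions known to us is that of \cite{BZ}. It compares the weak limit of
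$r_k\log r_k$ with $R\log(R/\alpha)$. The latter function is singular at
$\alpha=0$, and the products $r_kp_+(r_k)$ are not controlled by the available
estimates. The entropy is therefore truncated and then regularized in $\alpha$,
and the resulting error terms are removed with estimates weighted by $1/\alpha$.
Further arguments lead from the equality of the entropies to pointwise
convergence, and from there to the pressure.

We work instead with a polynomial in three weak limits. Let $\av{\cdot}$ denote
the average with respect to the Young measure of the sequence, let
$\overline p$ be the weak limit of the pressure, and put $\gamma=\gamma^+$.

\begin{enumerate}
\item \emph{Oscillations within a phase are measured by a Gram determinant.}
By segregation, $s^2=s$ and $s\sqrt r=\sqrt r$. The Gram determinant of $s$ and
$\sqrt r$ is thus
\[
 \V=\av s\av r-\av{\sqrt r}^2\geq0 .
\]
It vanishes exactly when $r$ takes at most one value on $\{s=1\}$, as it does
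at $t=0$.

\item \emph{This determinant is a subsolution.} The product rule and the
effective viscous flux identity give
\begin{equation}\label{eq:key}
 \kappa\bigl(\partial_t\V+\diver(\V U)\bigr)
 =\av r\av{r^{\gamma}}-\av{r^{1/2}}\av{r^{\gamma+1/2}}-\overline p\,\V .
\end{equation}
The right-hand side is nonpositive by H\"older's inequality. Hence $\V=0$.

\item \emph{The closure is read off from two atoms.} Averaging the pressure
gives $\pbn$. The source $\obn$ is the covariance of the label and the
divergence of the velocity, and the Cauchy--Schwarz inequality for this
covariance produces $\Rbn$.
\end{enumerate}

No equation in this argument involves division by $\alpha$, and
\eqref{eq:key} is an exact identity with no error term. None of the steps of
\cite{BZ} described above is needed.

Several of the ideas are inherited. For a single fluid, $\V$ is the case
$\theta=1/2$ of the quantity $\varrho-(\overline{\varrho^\theta})^{1/\theta}$
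in the compactness proof of Lions \cite[Chapter~5]{Lions2}. Determinants of
moments are the classical way to count the atoms of a measure, and to our
knowledge their use for density oscillations goes back to
\cite{Hillairet,BHuang}. From \cite{BZ} we take the use of the flux identity in
each phase separately, and the observation that $\Rbn$ comes from the
divergence part of the viscous dissipation. Our contribution is
\eqref{eq:key}, whose sign is independent of any bound on $\diver U$ or on
$1/\alpha$.

No result of \cite{BZ} is assumed. Besides Wen's existence theorem, which
supplies the sequence, we quote only general tools: Young measures, the
Aubin--Lions--Simon lemma, the DiPerna--Lions commutator lemma, the div--curl
lemma and the Calder\'on--Zygmund estimate. In particular, we include proofs of
the classical renormalization and flux identities, which \cite{BZ} quotes from
the literature.

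\paragraph{Organization of the paper.}
The definitions and the theorem are in Section~\ref{sec:statement}, and the
classical material is in Section~\ref{sec:prelim}. Section~\ref{sec:pressure}
contains the new argument, and Section~\ref{sec:energy} the energy inequality.

\section{Definitions and main result}\label{sec:statement}

All transport equations are understood in the following sense. Given
$v\in L^2(0,T;H^1_0(\Omega;\R^3))$, $h\in L^2(Q_T)$, $f\in L^1(Q_T)$ and
$h^0\in L^1(\Omega)$, we say that \emph{$\T_vh=f$ with datum $h^0$} if
\begin{equation}\label{eq:T}
 \int_{Q_T}\bigl[h\,\partial_t\psi+hv\cdot\nabla\psi+f\psi\bigr]\dxt
 +\int_\Omega h^0\psi(0)\dx=0
 \qquad\text{for all }\psi\in C_c^\infty([0,T)\times\overline\Omega).
\end{equation}
Thus $\T_vh=\partial_th+\diver(hv)$, and the equation holds on
$(0,T)\times\R^3$ once all functions are extended by zero. Note that
$\T_v1=\diver v$. We shorten $L^l(0,T;X(\Omega))$ to $L^lX$.

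\subsection{Weak solutions to the two-fluid system}

\begin{definition}[Weak and labelled solutions]\label{def:meso}
Let $r^0,q^0\geq0$ and $m^0=(r^0+q^0)u^0$ have finite energy
$E^0=\int_\Omega[\frac12(r^0+q^0)|u^0|^2+H_+(r^0)+H_-(q^0)]\dx$.
A triple $(r,q,u)$ with $r,q\geq0$ is an \emph{energy-admissible weak solution}
of \eqref{eq:meso} if the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $r\in L^\infty L^{\gamma^+}$, $q\in L^\infty L^{\gamma^-}$,
$r,q\in L^2(Q_T)$, $\sqrt{r+q}\,u\in L^\infty L^2$ and $u\in L^2H^1_0$.
\item For $y=r,q$ and all $b\in C^1([0,\infty))$ with bounded derivative,
including $b(z)=z$,
\begin{equation}\label{eq:renorm}
 \T_ub(y)=\bigl(b(y)-yb'(y)\bigr)\diver u\qquad\text{with datum }b(y^0).
\end{equation}
\item With $m=(r+q)u$ and $p=p_+(r)+p_-(q)$, for all
$\varphi\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{eq:momentum}
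 \int_{Q_T}\bigl[m\cdot(\partial_t+u\cdot\nabla)\varphi+p\diver\varphi
   -\Sstress(Du):\nabla\varphi\bigr]\dxt
 +\int_\Omega m^0\cdot\varphi(0)\dx=0 .
\end{equation}
\item For almost every $\tau\in(0,T)$,
\begin{equation}\label{eq:energy}
 \int_\Omega\bigl[\tfrac12(r+q)|u|^2+H_+(r)+H_-(q)\bigr](\tau)\dx
 +\int_0^\tau\!\!\int_\Omega\Sstress(Du):Du\dxt\leq E^0 .
\end{equation}
\end{enumerate}
We call $(s,r,q,u)$ a \emph{labelled solution} with initial label $s^0$ if, in
addition,
\begin{equation}\label{eq:label}
 s\in\{0,1\},\quad(1-s)r=sq=0\quad\text{a.e.},\qquad
 \T_us=s\diver u\quad\text{with datum }s^0 .
\end{equation}
\end{definition}

Every function of a binary label is affine in it, so \eqref{eq:label} is
equivalent to the renormalized form used in \cite{BZ}. We also record that,
for $v,\varphi\in H^1_0(\Omega;\R^3)$, integration by parts gives
\begin{equation}\label{eq:divcurl}
 \int_\Omega\Sstress(Dv):\nabla\varphi\dx
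 =\int_\Omega\bigl[\kappa\diver v\diver\varphi
     +\mu\curl v\cdot\curl\varphi\bigr]\dx .
\end{equation}

\begin{proposition}[Wen {\cite[Theorem~1.2 and Lemma~5.1]{Wen}}]\label{prop:wen}
For data as in Definition~\ref{def:meso} there is an energy-admissible weak
solution such that
$\int_{Q_T}[r^{\gamma^++1/5}+q^{\gamma^-+1/5}]\dxt\leq C$,
where $C$ depends on the data only through an upper bound for $E^0$.
\end{proposition}

As in \cite{BZ}, the energy inequality and the estimate are those inherited
from Wen's approximation scheme. The proposition serves only to provide the
following sequence; the short verification is in Section~\ref{sec:renorm}.

\begin{corollary}\label{cor:labelled}
There are labelled solutions $(s_k,r_k,q_k,u_k)$ with data \eqref{eq:data} and
initial labels $\chi_k$ such that, with $\varrho_k=r_k+q_k$,
$p_k=p_+(r_k)+p_-(q_k)$ and some $\delta>0$,
\begin{equation}\label{eq:bounds}
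 \begin{aligned}
 \|r_k\|_{L^\infty L^{\gamma^+}}+\|q_k\|_{L^\infty L^{\gamma^-}}
 +\|\sqrt{\varrho_k}\,u_k\|_{L^\infty L^2}+\|u_k\|_{L^2H^1_0}&\leq C,\\
 \|r_k\|_{L^2(Q_T)}+\|q_k\|_{L^2(Q_T)}+\|p_k\|_{L^{1+\delta}(Q_T)}&\leq C .
 \end{aligned}
\end{equation}
\end{corollary}

\subsection{The main result}

\begin{definition}[Weak solution of the Baer--Nunziato system]\label{def:BN}
A quadruple $(\alpha,R,Q,U)$ is an \emph{energy-admissible weak solution} of
\eqref{eq:macro}--\eqref{eq:closure} if the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $0\leq\alpha\leq1$, $R,Q\geq0$, $R=0$ on $\{\alpha=0\}$, $Q=0$ on
$\{\alpha=1\}$, and $\pbn,\obn\in L^1(Q_T)$.
\item $(R,Q,U)$ satisfies (a)--(c) of Definition~\ref{def:meso}, with data
\eqref{eq:macrodata} and with $\pbn$ in place of $p$.
\item For all $b\in C^1([0,1])$,
$\;\T_Ub(\alpha)=b(\alpha)\diver U+b'(\alpha)\obn$ with datum $b(\alpha^0)$.
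\item $\Hbn\in L^\infty L^1$, $\Rbn\in L^1(Q_T)$, and for almost every
$\tau\in(0,T)$
\begin{equation}\label{eq:macroenergy}
 \int_\Omega\bigl[\tfrac12(R+Q)|U|^2+\Hbn\bigr](\tau)\dx
 +\int_0^\tau\!\!\int_\Omega\bigl[\Sstress(DU):DU+\Rbn\bigr]\dxt
 \leq E^0_{\rm BN},
\end{equation}
where $E^0_{\rm BN}=\int_\Omega[\frac12(R^0+Q^0)|u^0|^2
+\alpha^0H_+(\varrho_+^0)+(1-\alpha^0)H_-(\varrho_-^0)]\dx$.
\end{enumerate}
\end{definition}

\begin{theorem}[Burtea--Zatorska {\cite[Theorem~2.4]{BZ}}]\label{thm:main}
Let $(s_k,r_k,q_k,u_k)$ be any labelled solutions with data \eqref{eq:data} and
initial labels $\chi_k$ that satisfy \eqref{eq:bounds}. Along a subsequence,
\begin{equation}\label{eq:limits}
 \begin{gathered}
 s_k\weakstar\alpha\ \text{ in }L^\infty(Q_T),\qquad
 u_k\weak U\ \text{ in }L^2H^1_0,\qquad
 p_k\weak\overline p\ \text{ in }L^{1+\delta}(Q_T),\\
 (r_k,q_k)\weak(R,Q)\ \text{ in }L^2(Q_T)^2
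 \text{ and weakly-$*$ in }
 L^\infty L^{\gamma^+}\times L^\infty L^{\gamma^-}.
 \end{gathered}
\end{equation}
The limit $(\alpha,R,Q,U)$ is an energy-admissible weak solution in the sense
of Definition~\ref{def:BN}. In particular, $\overline p=\pbn$ and
$\Rbn\in L^1(Q_T)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}: preliminaries}\label{sec:prelim}

\subsection{The initial data}\label{sec:initial}

For $g_\pm\in L^1(\Omega)$ we have
$\chi_kg_++(1-\chi_k)g_-\weak\alpha^0g_++(1-\alpha^0)g_-$ in $L^1(\Omega)$.
All the initial values that we need are of this form. The initial energy density
corresponds to $g_\pm=\frac12\varrho_\pm^0|u^0|^2+H_\pm(\varrho_\pm^0)$, which is
integrable because $u^0\in L^6$ and $\gamma^\pm\geq3/2$. Hence
$E_k^0\to E^0_{\rm BN}$ and, weakly in $L^1(\Omega)$,
\[
 (r_k^0,q_k^0,m_k^0)\weak(R^0,Q^0,m^0),\qquad
 \sqrt{r_k^0}=\chi_k\sqrt{\varrho_+^0}\weak\alpha^0\sqrt{\varrho_+^0}.
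\]

\subsection{Limits given by the uniform estimates}

The sequence $Z_k=(s_k,r_k,q_k,\diver u_k)$ is bounded in $L^2(Q_T)$ and takes
values in the closed set
\[
 \Sigma=\{(s,r,q,d)\in\{0,1\}\times[0,\infty)^2\times\R:\ (1-s)r=sq=0\}.
\]
From now on $s,r,q,d$ are the coordinates on $\Sigma$, and $p=p_+(r)+p_-(q)$.
We pass to a subsequence along which $u_k\weak U$ in $L^2H^1_0$ and $Z_k$
generates a Young measure \cite{Ball}. This is a measurable family of
probability measures $\nu_{t,x}$ on $\Sigma$ such that, for every
$g\in C(\Sigma)$ and with $\av g=\int g\,\mathrm d\nu_{t,x}$:
\begin{enumerate}[label=\textup{(Y\arabic*)},leftmargin=3em]
\item if $g(Z_k)$ is bounded in $L^l(Q_T)$, $1<l\leq\infty$, then
$g(Z_k)\weak\av g$ in $L^l(Q_T)$, weakly-$*$ when $l=\infty$;
\item if $g\geq0$ and $0\leq w\in L^\infty(Q_T)$, then
$\int_{Q_T}w\av g\leq\liminf_k\int_{Q_T}w\,g(Z_k)$.
\end{enumerate}
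By \eqref{eq:bounds}, the convergences \eqref{eq:limits} hold with
\[
 \alpha=\av s,\quad R=\av r,\quad Q=\av q,\quad\overline p=\av p,
 \qquad\text{and}\qquad\diver U=\av d,\quad\av{d^2}\in L^1(Q_T).
\]

\begin{lemma}\label{lem:compact}
Let $h_k\weak h$ in $L^2L^l$ for some $l>6/5$, and let $\partial_th_k$ be
bounded in $L^1H^{-3}$. Then $h_k\to h$ in $L^2H^{-1}$, and
$\int_{Q_T}\psi h_ku_k\to\int_{Q_T}\psi hU$ for all
$\psi\in C^\infty(\overline{Q_T})$.
\end{lemma}

\begin{proof}
The embedding $L^l(\Omega)\subset H^{-1}(\Omega)$ is compact, so the first
assertion is the Aubin--Lions--Simon lemma \cite[Corollary~4]{Simon}. The second
follows because $\psi u_k\weak\psi U$ in $L^2H^1_0$.
\end{proof}

Since $H^3_0(\Omega)\subset W^{1,\infty}(\Omega)$, the hypothesis on
$\partial_th_k$ holds for any balance law whose flux and source are bounded in
$L^1(Q_T)$. We may therefore pass to the limit in $\T_{u_k}h_k=f_k$ whenever
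$h_k$ converges weakly in $L^2(Q_T)$ and the sources and data converge weakly
in $L^1$.

We apply this to $s_k$, $r_k$, $q_k$ and $\sqrt{r_k}$. The equation
$\T_{u_k}\sqrt{r_k}=\frac12\sqrt{r_k}\diver u_k$ follows from \eqref{eq:renorm}
with $b(z)=\sqrt{z+\varepsilon}$, by dominated convergence as $\varepsilon\to0$.
Moreover $\sqrt{r_k}$ is bounded in $L^4(Q_T)$ and its source in $L^{4/3}(Q_T)$.
With $a=\av{\sqrt r}\in L^4(Q_T)$, we obtain
\begin{equation}\label{eq:moments}
 \T_U\alpha=\av{sd}\in L^2(Q_T),\qquad \T_UR=\T_UQ=0,\qquad
 \T_Ua=\tfrac12\av{\sqrt r\,d}\in L^{4/3}(Q_T).
\end{equation}
The respective data are $\alpha^0$, $R^0$, $Q^0$ and
$\alpha^0\sqrt{\varrho_+^0}$.

Next, $\varrho_k$ is bounded in $L^\infty L^{9/5}$. By H\"older's inequality,
$m_k=\varrho_ku_k$ is bounded in $L^\infty L^{9/7}$ and $m_k\otimes u_k$ in
$L^2L^{18/17}$. Lemma~\ref{lem:compact}, applied to $\varrho_k$, identifies the
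weak limit of $m_k$ as $m=(R+Q)U$. Applied to $m_k$, it gives
\begin{equation}\label{eq:m}
 m_k\to m\ \text{ in }L^2H^{-1},\qquad
 m_k\otimes u_k\weak m\otimes U\ \text{ in }L^{18/17}(Q_T).
\end{equation}
So the limit satisfies the momentum equation \eqref{eq:momentum}, with pressure
$\overline p$ and datum $m^0$.

\subsection{Renormalization and products}\label{sec:renorm}

The next lemma is standard in the theory of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{lem:DL}
Let $\T_vh_i=f_i$ with data $h_i^0$, $i=1,2$, in the sense of \eqref{eq:T}, and
write $h=(h_1,h_2)$, $f=(f_1,f_2)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $B\in C^1(\R^2)$ has bounded gradient, then, with datum $B(h^0)$,
\[
 \T_vB(h)=\nabla B(h)\cdot f+\bigl(B(h)-h\cdot\nabla B(h)\bigr)\diver v .
\]
\item If $h_1h_2\in L^2(Q_T)$, $h_1f_2,h_2f_1\in L^1(Q_T)$ and
$h_1^0h_2^0\in L^1(\Omega)$, then, with datum $h_1^0h_2^0$,
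\[
 \T_v(h_1h_2)=h_2f_1+h_1f_2-h_1h_2\diver v .
\]
\item If $h_1\geq0$, $f_1\leq0$ and $h_1^0=0$, then $h_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $B(0)=0$. Extend all functions by zero and let a superscript
$\varepsilon$ denote mollification in $x$. For $h_i\in L^2((0,T)\times\R^3)$ and
$v\in L^2(0,T;H^1(\R^3))$, the commutator lemma \cite[Lemma~II.1]{DL} states that
$c_{i,\varepsilon}=\diver(h_i^\varepsilon v)-\diver(h_iv)^\varepsilon\to0$ in
$L^1((0,T)\times\R^3)$. The function $h^\varepsilon$ belongs to $W^{1,1}$, has
initial value $(h^0)^\varepsilon$, and solves the equations pointwise with source
$f^\varepsilon+c_\varepsilon$. The ordinary chain rule gives the formula for
$h^\varepsilon$. We can let $\varepsilon\to0$ because $h^\varepsilon\to h$ in
$L^2$, the sources and data converge in $L^1$, and
$\nabla B(h^\varepsilon)\to\nabla B(h)$ boundedly and in measure.

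(ii) Apply (i) to $B(h)=n^2\tanh(h_1/n)\tanh(h_2/n)$. Since $|B(h)|\leq|h_1h_2|$,
$|\partial_1B(h)|\leq|h_2|$ and $|\partial_2B(h)|\leq|h_1|$, dominated convergence
applies as $n\to\infty$.

(iii) In \eqref{eq:T} take $\psi=\psi(t)\geq0$ nonincreasing, with $\psi'<0$ on
$(0,\tau)$, where $\tau<T$ is arbitrary. Both $h_1\psi'$ and $f_1\psi$ are
nonpositive and their sum has integral zero. So $h_1=0$ for $t<\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:labelled}]
Take the solutions of Proposition~\ref{prop:wen}. The energies $E_k^0$ are
bounded by Section~\ref{sec:initial}, and $\gamma^\pm+1/5\geq2$, so
\eqref{eq:bounds} holds. The function $b(z)=z/(z+\varepsilon)$ satisfies
$b-zb'=b^2$. Letting $\varepsilon\to0$ in \eqref{eq:renorm}, we find that
$s_k=\mathbf 1_{\{r_k>0\}}$ solves $\T_{u_k}s_k=s_k\diver u_k$ with datum
$\chi_k$. By Lemma~\ref{lem:DL}(ii), $\T_{u_k}(s_kq_k)=0$ with datum zero, and
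(iii) gives $s_kq_k=0$.
\end{proof}

\subsection{The effective viscous flux}

We use Lions' identity \cite{Lions2} as an equality of two covariances. The
proof is the usual one, in the form given in \cite{FNP}.

\begin{lemma}[Effective viscous flux]\label{lem:flux}
Let $h$ be one of the functions $s$, $1-s$, $\sqrt r$, $\sqrt q$. Almost
everywhere in $Q_T$, $\av{hp}$ is finite and
\begin{equation}\label{eq:flux}
 \kappa\bigl(\av{hd}-\av h\diver U\bigr)=\av{hp}-\av h\,\overline p .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:flux} when $h$ is $s$, $1-s$, $b(r)$ or $b(q)$,
with $b\in C_c^\infty(0,\infty)$. Indeed, take such functions with
$0\leq b_n(z)\uparrow\sqrt z$. At a point where $\av r$, $\av q$ and $\av{d^2}$
are finite, we pass to the limit by monotone convergence in $\av{hp}$ and by
dominated convergence in the other terms.

For these bounded $h$, put $h_k=h(Z_k)$. By \eqref{eq:label}, \eqref{eq:renorm}
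and (Y1), $\T_{u_k}h_k=f_k$ with $f_k\weak f$ in $L^2(Q_T)$. By
Lemma~\ref{lem:compact}, $h_k\to\av h$ in $L^2H^{-1}$ and $\T_U\av h=f$. Set
$F_k=\kappa\diver u_k-p_k$ and $F=\kappa\diver U-\overline p$. In view of (Y1),
we have to show that
\begin{equation}\label{eq:fluxlimit}
 \int_{Q_T}\zeta h_kF_k\longrightarrow\int_{Q_T}\zeta\av hF
 \qquad\text{for all }\zeta\in C_c^\infty(Q_T).
\end{equation}

Extend all functions by zero outside $\Omega$. On $\R^3$, let
$\K=\nabla\Delta^{-1}$, and let $\Proj=\K\diver$ be the symmetric projection
onto gradient fields. For $1<l<\infty$, the Calder\'on--Zygmund estimate shows
that $\Proj$ is bounded on $L^l(\R^3)$ and that $\K$ is bounded from
$L^l(\Omega)$ to $W^{1,l}(\Omega)$. The field $\phi_k=\K h_k$ satisfies
\[
 \diver\phi_k=h_k,\quad\curl\phi_k=0,\quad
 \partial_j\phi_k=\Proj(h_ke_j),\quad
 \partial_t\phi_k=\K f_k-\Proj(h_ku_k).
\]
Hence $\phi_k$ is bounded in $L^\infty W^{1,l}$ for every finite $l$, and
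$\partial_t\phi_k$ is bounded in $L^2L^6$. After mollification, these bounds allow
the test function $\zeta\phi_k$ in \eqref{eq:momentum}. Using \eqref{eq:divcurl}
and the symmetry of $\Proj$, we get
\begin{equation}\label{eq:tested}
 \int_{Q_T}\zeta h_kF_k
 =\int_{Q_T}\phi_k\cdot Y_k+\int_{Q_T}m_k\cdot\zeta\K f_k
   +\int_{Q_T}u_k\cdot W_k ,
\end{equation}
where
\[
 \begin{aligned}
 Y_k&=(\partial_t\zeta+u_k\cdot\nabla\zeta)m_k-F_k\nabla\zeta
        -\mu\curl u_k\times\nabla\zeta,\\
 W_k\cdot e_j&=\zeta m_k\cdot\Proj(h_ke_j)-h_ke_j\cdot\Proj(\zeta m_k).
 \end{aligned}
\]
The same computation for the limit equations gives \eqref{eq:tested} for
$(\av h,F,f,m,U)$, with corresponding fields $\phi$, $Y$, $W$. It remains to
see that the three integrals on the right converge.

The sequence $\phi_k$ is bounded in $L^\infty(Q_T)\cap H^1(Q_T)$, so
$\phi_k\to\phi$ in $L^l(Q_T)$ for all finite $l$. By \eqref{eq:limits} and
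\eqref{eq:m}, $Y_k\weak Y$ in $L^l(Q_T)$ for some $l>1$. This settles the first
integral. In the second, $m_k\to m$ in $L^2H^{-1}$ and
$\zeta\K f_k\weak\zeta\K f$ in $L^2H^1_0$.

For the third we use the div--curl lemma \cite{Murat}: the scalar product of a
divergence-free sequence converging weakly in $L^l$ and a curl-free sequence
converging weakly in $L^{l'}$, $1<l<\infty$, tends in distributions to the
product of the limits. The left-hand side of \eqref{eq:fluxlimit} is known to
converge, so we may pass to a further subsequence. The convergences in
$L^2H^{-1}$ and the uniform bounds then give, for almost every $t$,
$m_k(t)\weak m(t)$ in $L^{9/7}$ and $h_k(t)\weak\av h(t)$ in $L^{9/2}$.
With $M=\zeta m_k(t)$ and $N=h_k(t)e_j$,
\[
 W_k(t)\cdot e_j=(M-\Proj M)\cdot\Proj N-(N-\Proj N)\cdot\Proj M
\]
is a difference of two such products. Thus $W_k(t)\to W(t)$ in distributions.
Moreover $W_k$ is bounded in $L^\infty L^{5/4}$, and $L^{5/4}(\Omega)$ embeds
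compactly in $H^{-1}(\Omega)$. By bounded convergence, $W_k\to W$ in
$L^2H^{-1}$. Pairing with $u_k\weak U$ in $L^2H^1_0$ completes the proof.
\end{proof}

\section{Identification of the pressure}\label{sec:pressure}

\subsection{The density does not oscillate within a phase}

\begin{proposition}\label{prop:atoms}
For almost every $(t,x)\in Q_T$,
\begin{equation}\label{eq:atoms}
 r=s\varrho_+(t,x),\qquad q=(1-s)\varrho_-(t,x)
 \qquad\nu_{t,x}\text{-almost everywhere}.
\end{equation}
Equivalently, $(s_k,r_k,q_k)$ generates the Young measure
$\alpha\delta_{(1,\varrho_+,0)}+(1-\alpha)\delta_{(0,0,\varrho_-)}$.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma^+$ and $\V=\alpha R-a^2$. On $\Sigma$ we have $s^2=s$ and
$\sqrt r=s\sqrt r$, so $\V\geq0$ by the Cauchy--Schwarz inequality.

The integrability stated in \eqref{eq:moments} lets us apply
Lemma~\ref{lem:DL}(ii) to the pairs $(\alpha,R)$ and $(a,a)$. The two products
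have the same datum $(\alpha^0)^2\varrho_+^0$. Subtracting, we find
\begin{equation}\label{eq:V}
 \T_U\V=R\bigl(\av{sd}-\alpha\diver U\bigr)
        -a\bigl(\av{\sqrt r\,d}-a\diver U\bigr)
 \qquad\text{with datum }0 .
\end{equation}
The source belongs to $L^1(Q_T)$, and we determine its sign pointwise. On
$\Sigma$, $sp=r^\gamma$ and $\sqrt r\,p=r^{\gamma+1/2}$. By \eqref{eq:flux},
$\kappa$ times the source equals
\[
 R\bigl(\av{r^\gamma}-\alpha\overline p\bigr)
 -a\bigl(\av{r^{\gamma+1/2}}-a\overline p\bigr)
 =\av r\av{r^\gamma}-\av{r^{1/2}}\av{r^{\gamma+1/2}}-\overline p\,\V .
\]
This is \eqref{eq:key}. With $\theta=1/(2\gamma)$, H\"older's inequality gives
\[
 \av r\leq\av{r^{1/2}}^{1-\theta}\av{r^{\gamma+1/2}}^{\theta},\qquad
 \av{r^\gamma}\leq\av{r^{1/2}}^{\theta}\av{r^{\gamma+1/2}}^{1-\theta}.
\]
Multiplying these inequalities and using $\overline p\,\V\geq0$, we see that
the source in \eqref{eq:V} is nonpositive. By Lemma~\ref{lem:DL}(iii), $\V=0$.

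At a point where $\alpha>0$ we now have
$\av{(\sqrt r-sa/\alpha)^2}=\V/\alpha=0$. Hence $r=sa^2/\alpha^2=sR/\alpha$
holds $\nu_{t,x}$-almost everywhere. At a point where $\alpha=0$, the measure is
carried by $\{s=0\}$, and there $r=0$. This proves the first identity.
The hypotheses are symmetric under the exchange of $(s_k,r_k,\gamma^+)$ and
$(1-s_k,q_k,\gamma^-)$, so the second follows as well.
\end{proof}

\begin{remark}
For $\gamma$ close to $9/5$, the bounds \eqref{eq:bounds} do not control
$r_k^{\gamma+1/2}$ in $L^1(Q_T)$. No such control is needed. Equation
\eqref{eq:V} is derived before the pressure is introduced, and the moment
$\av{r^{\gamma+1/2}}$ serves only to find the sign of a source already known to
be integrable.
\end{remark}

\subsection{The mixture pressure and the relaxation law}

Averaging \eqref{eq:atoms} gives $R=\alpha\varrho_+$ and
$Q=(1-\alpha)\varrho_-$. In particular, $R=0$ on $\{\alpha=0\}$ and $Q=0$ on
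$\{\alpha=1\}$. In the same way,
\begin{equation}\label{eq:identified}
 \overline p=\av p=\pbn,\qquad\av{sp}=\alpha p_+(\varrho_+),\qquad
 \av{H_+(r)+H_-(q)}=\Hbn .
\end{equation}
The first equality closes the momentum equation. Inserting the first two in
\eqref{eq:flux} with $h=s$, we obtain
\begin{equation}\label{eq:omega}
 \av{sd}-\alpha\diver U
 =\frac{\alpha}{\kappa}\bigl[p_+(\varrho_+)-\pbn\bigr]=\obn .
\end{equation}
Hence $\obn\in L^2(Q_T)$, and \eqref{eq:moments} becomes
$\T_U\alpha=\alpha\diver U+\obn$. Lemma~\ref{lem:DL}(i), with $B$ depending on
one variable only, gives the renormalized equations for $\alpha$, $R$ and $Q$
required in Definition~\ref{def:BN}.

\section{The energy inequality}\label{sec:energy}

By \eqref{eq:omega}, $\obn=\av{(s-\alpha)(d-\diver U)}$. Since
$\av{(s-\alpha)^2}=\alpha(1-\alpha)$, the Cauchy--Schwarz inequality gives
\[
 \alpha(1-\alpha)\Rbn=\kappa\obn^2
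 \leq\kappa\,\alpha(1-\alpha)\bigl(\av{d^2}-|\diver U|^2\bigr).
\]
Where $\alpha\in\{0,1\}$ we have $\Rbn=0$ and $\av{d^2}\geq|\diver U|^2$.
Therefore
\begin{equation}\label{eq:gap}
 \kappa|\diver U|^2+\Rbn\leq\kappa\av{d^2}\qquad\text{a.e. in }Q_T,
\end{equation}
and in particular $\Rbn\in L^1(Q_T)$.

Let $0\leq\eta\in C_c^\infty(0,T)$ and $w(t)=\int_t^T\eta$. We integrate
\eqref{eq:energy} against $\eta$ and use \eqref{eq:divcurl}:
\[
 \int_{Q_T}\eta\bigl[\tfrac12\tr(m_k\otimes u_k)+H_+(r_k)+H_-(q_k)\bigr]
 +\int_{Q_T}w\bigl[\mu|\curl u_k|^2+\kappa|\diver u_k|^2\bigr]
 \leq w(0)E_k^0 .
\]
The first integral converges by \eqref{eq:m}, (Y1) and \eqref{eq:identified}.
In the second we use weak lower semicontinuity for the curl, and (Y2) followed
by \eqref{eq:gap} for the divergence. Since $E_k^0\to E^0_{\rm BN}$, another use
of \eqref{eq:divcurl} yields
\[
 \int_{Q_T}\eta\bigl[\tfrac12(R+Q)|U|^2+\Hbn\bigr]
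 +\int_{Q_T}w\bigl[\Sstress(DU):DU+\Rbn\bigr]\leq w(0)E^0_{\rm BN}.
\]
As $\eta$ is arbitrary, this is \eqref{eq:macroenergy} for almost every $\tau$.
It also shows that $\sqrt{R+Q}\,U\in L^\infty L^2$ and $\Hbn\in L^\infty L^1$.
All the conditions of Definition~\ref{def:BN} are now verified, and
Theorem~\ref{thm:main} is proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BN} M.~R. Baer and J.~W. Nunziato, A two-phase mixture theory for the
deflagration-to-detonation transition (DDT) in reactive granular materials,
\emph{Int. J. Multiphase Flow} 12 (1986), 861--889.

\bibitem{Ball} J.~M. Ball, A version of the fundamental theorem for Young
measures, in \emph{PDEs and Continuum Models of Phase Transitions}, Lecture
Notes in Phys. 344, Springer, 1989, 207--215.

\bibitem{BBL} D. Bresch, C. Burtea and F. Lagouti\`ere, Mathematical
justification of a compressible bifluid system with different pressure laws:
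a continuous approach, \emph{Appl. Anal.} 101 (2022), 4235--4266.

\bibitem{BHill} D. Bresch and M. Hillairet, Note on the derivation of
multi-component flow systems, \emph{Proc. Amer. Math. Soc.} 143 (2015),
3429--3443.

\bibitem{BHuang} D. Bresch and X. Huang, A multi-fluid compressible system as
the limit of weak solutions of the isentropic compressible Navier--Stokes
equations, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 647--680.

\bibitem{BZ} C. Burtea and E. Zatorska, The one-velocity Baer--Nunziato system
as a weak limit of solutions to a compressible two-fluid system,
arXiv:2611.32601 (2026).

\bibitem{CPZ} N. Chaudhuri, M. Pokorn\'y and E. Zatorska, Dissipative
measure-valued solutions and weak--strong uniqueness for a viscous
Baer--Nunziato system with pressure relaxation, arXiv:2608.13348 (2026).

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

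\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of
globally defined weak solutions to the Navier--Stokes equations,
\emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{Hillairet} M. Hillairet, Propagation of density-oscillations in
solutions to the barotropic compressible Navier--Stokes system,
\emph{J. Math. Fluid Mech.} 9 (2007), 343--376.

\bibitem{Lions2} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Murat} F. Murat, Compacit\'e par compensation,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 5 (1978), 489--507.

\bibitem{PS} P. Plotnikov and J. Soko{\l}owski, \emph{Compressible
Navier--Stokes Equations: Theory and Shape Optimization}, Birkh\"auser, 2012.

\bibitem{Serre} D. Serre, Variations de grande amplitude pour la densit\'e d'un
fluide visqueux compressible, \emph{Physica D} 48 (1991), 113--128.

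\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$,
\emph{Ann. Mat. Pura Appl. (4)} 146 (1987), 65--96.

\bibitem{Tzavaras} A.~E. Tzavaras, Derivation of effective kinetic equations
describing oscillations in viscoelasticity and in compressible Navier--Stokes,
arXiv:2604.13330 (2026).

\bibitem{Wen} H. Wen, On global solutions to a viscous compressible two-fluid
model with unconstrained transition to single-phase flow in three dimensions,
\emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No.~158.

\end{thebibliography}
\end{document}
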